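\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\GG{\mathbb{G}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\rH{\mathrm{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\title[The Calabi problem for blow-ups of complete intersections]{On the Calabi problem for blow-ups \\ of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

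\begin{abstract}
We solve the Calabi problem for the Fano manifolds obtained by blowing up a complete intersection along a positive-dimensional subvariety cut out transversally by forms of the same degree. The general such manifold is K-polystable if and only if the $\beta$-invariant of the exceptional divisor is positive, and this always holds when the forms are not linear.
As an application, we decide which general Fano complete intersections in $\PP^1\times\PP^N$ are K\"ahler--Einstein. The borderline cases are the solutions of a Pell equation, and give infinitely many families whose general member has finite automorphism group and is strictly K-semistable.
\end{abstract}

\maketitle

\section{Introduction}

The Calabi problem for a family of Fano manifolds asks whether its general member carries a K\"ahler--Einstein metric or, equivalently \cite{CDS,Tian}, is K-polystable. It is solved for all families of dimension at most $3$ \cite{ACC}. For complete intersections in projective space it was posed in \cite{XZ26} and recently solved by Campo, DeVleming and Duarte Guerreiro \cite{CDG}: the answer is always positive.

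In this paper we solve it for a class of families of Picard rank $2$, namely blow-ups of complete intersections along base loci of linear systems. There is no restriction on the multidegree or on the index, and the dimension is any $n\geq3$. Here the answer is not always positive, and we show that it is decided by a single divisor.

\subsection{Blow-ups of complete intersections}\label{sec:setup}

Fix integers $k\geq2$, $n\geq k+1$, $e\geq1$ and $d_1,\dots,d_s\geq2$, where $s=0$ is allowed. Let $Y\subset\PP^{n+s}$ be a smooth complete intersection of multidegree $(d_1,\dots,d_s)$, and set $r=n+1-\sum(d_i-1)$. Let $g_1,\dots,g_k$ be forms of degree $e$ such that
\[
Z=Y\cap\{g_1=\dots=g_k=0\}
\]
is smooth of codimension $k$. Let $X\subset Y\times\PP^{k-1}$ be the blow-up of $Y$ along $Z$, with exceptional divisor $E\simeq Z\times\PP^{k-1}$. The hyperplane classes of the two factors are $H$ and $F=eH-E$, and
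\[
-K_X=\rho H+(k-1)F,\qquad\text{where }\rho=r-(k-1)e.
\]
Thus $X$ is Fano if and only if $\rho>0$, which we assume. Define
\begin{equation}\label{eq:sigma}
\sigma=\frac{\int_0^{\rho/e}t\,(k-1+t)^{k-1}(\rho-et)^{n-k}\,dt}{\int_0^{\rho/e}(k-1+t)^{k-1}(\rho-et)^{n-k}\,dt}.
\end{equation}
This rational number is the expected vanishing order of $-K_X$ along $E$.

\begin{theorem}\label{thm:main}
Consider the family of Fano manifolds $X$ with given $n,k,e,d_1,\dots,d_s$.
\begin{enumerate}
\item If $\sigma<1$, the general $X$ is K-polystable. It is K-stable unless $e=1$ and $Y$ is a quadric.
\item If $\sigma=1$, the general $X$ is K-semistable, and no $X$ is K-polystable.
\item If $\sigma>1$, no $X$ is K-semistable, and the general $X$ has stability threshold $\delta(X)=1/\sigma$.
\end{enumerate}
If $e\geq2$, then $\sigma<1$.
\end{theorem}

For instance, the blow-up of $\PP^n$ along a general positive-dimensional complete intersection of $k$ hypersurfaces of degree $e\geq2$ is K-stable as soon as it is Fano.

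\subsection{Complete intersections in $\PP^1\times\PP^N$}

Taking $k=2$ gives the following classification.

\begin{theorem}\label{thm:pencils}
Let $X\subset\PP^1\times\PP^N$ be a general complete intersection of dimension $n\geq3$ which dominates $\PP^1$. Assume that the adjunction formula gives $-K_X=\cO_X(a,\rho)$ with $a,\rho>0$. Then $X$ is K\"ahler--Einstein, unless one of its equations has bidegree $(1,1)$ and
\[
2\rho^2\geq n(n+1).
\]
In that case $X$ is strictly K-semistable if equality holds, and K-unstable otherwise.
\end{theorem}

The equation $2\rho^2=n(n+1)$ has infinitely many solutions, and we obtain:

\begin{corollary}\label{cor:pell}
There are infinitely many pairs
\[
(n,d)=(8,3),\ (49,15),\ (288,85),\ \dots
\]
with the following property. The blow-up of a smooth $n$-dimensional hypersurface of degree $d$ along a smooth linear section of codimension $2$ is a Fano manifold with finite automorphism group. It is never K\"ahler--Einstein, but the general one is K-semistable.
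\end{corollary}

\begin{remark}
For $n=3$, Theorem~\ref{thm:main} concerns the Mori--Mukai families 2.4, 2.5, 2.7, 2.10, 2.25, 2.29 and 2.33, for which the answer is in \cite{ACC}. Fujita \cite[\S9]{Fuj16} showed that many blow-ups along intersections of two divisors are destabilised by a divisor. The negative statements of Theorem~\ref{thm:main} are computations of the same kind; its substance lies in the positive ones.

When $e=1$ and $Y$ is a quadric, $X$ is spherical and was studied by Delcroix \cite{Del}. We note that for $k=2$ and $n\geq5$ these manifolds are destabilised by $E$ (for $n=5$ one finds $\sigma=28/27$), although the arXiv version of \cite{Del} lists them as K\"ahler--Einstein.

We do not treat special members of the families with $\sigma<1$, nor centres cut out by forms of different degrees.
\end{remark}

Following Arezzo--Ghigi--Pirola \cite{AGP} and \cite{CDG}, we specialise complete intersections to cyclic covers and argue by induction. The induction of \cite{CDG} does not apply to $X$ as it stands, because the branch divisor is not proportional to the canonical class, so that restricting to it changes the polarisation. We use instead the refinements of Abban--Zhuang \cite{AZ}, and observe that all the linear series which occur are governed by the same two numbers $\varphi$ and $\theta$. In \S\ref{sec:inequality} we prove a family of inequalities indexed by a polytope, which need only be checked at its vertices. This gives K-semistability. In \S\ref{sec:stability} we exclude the case of equality.

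\subsection{Notation and conventions}

We work over $\CC$. Valuations are non-trivial and divisorial unless we say otherwise, their centres are closed subvarieties, and $A_W$ denotes the log discrepancy over $W$.

If $W$ is a complete intersection in a projective space, $H$ is its hyperplane class and $\iota(W)$ is the integer such that the adjunction formula reads $-K_W=\iota(W)H$. Thus $\iota(W)\leq\dim W+1$.

A collection of forms, or of the varieties that they define, is \emph{very general} if all the coefficients are algebraically independent over $\QQ$. A valuation over $\PP^N$ is \emph{linear} if it is monomial in some system of homogeneous coordinates.

\section{Preliminaries}

\subsection{K-stability of log Fano pairs}

For a log Fano pair $(X,\Delta)$ and a valuation $v$, let $S(v)$ be the expected vanishing order of $-(K_X+\Delta)$ along $v$. Set $\beta(v)=A_{X,\Delta}(v)-S(v)$ and $\delta(X,\Delta)=\inf_vA_{X,\Delta}(v)/S(v)$. We use the following facts; see also \cite{Xu}.

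\begin{theorem}\label{thm:facts}
Let $(X,\Delta)$ be a log Fano pair and let $G\subseteq\Aut(X,\Delta)$ be reductive.
\begin{enumerate}[label=(\roman*)]
\item\label{f:val} The pair is K-semistable if and only if $\beta(v)\geq0$ for all $G$-invariant $v$. If so, it is K-polystable if and only if every $G$-invariant $v$ with $\beta(v)=0$ is induced by a one-parameter subgroup of $\Aut(X,\Delta)$ \cite{Fuj19,Li,BX,LWX,Zh}.
\item\label{f:stable} K-stability is equivalent to each of the following: $\beta(v)>0$ for all $v$; $\delta(X,\Delta)>1$; the pair is K-polystable with finite automorphism group \cite{BX,LXZ}.
\item\label{f:deg} If the pair is K-semistable and $\beta(v)=0$, then $v$ induces a special degeneration to a K-semistable pair $P'$. If $(X,\Delta)$ also specially degenerates to a K-polystable pair $P_0$, then so does $P'$ \cite{BX,LWX}.
\item\label{f:open} In families, K-semistability and K-stability are open and $\min\{\delta,1\}$ is constructible \cite{BL,BLX,LXZ}.
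\item\label{f:cover} If $\pi\colon X'\to X$ is a finite Galois cover with $K_{X'}=\pi^*(K_X+\Delta)$, then $X'$ is K-polystable if and only if $(X,\Delta)$ is \cite{LZ,Zh}.
\end{enumerate}
\end{theorem}

\subsection{Multigraded linear series}\label{sec:series}

We recall some material from \cite[\S\S2--3]{AZ} and \cite{BJ}. Let $W$ be a smooth projective variety. Let $V=(V_{p,t})$ be a linear series on $W$, graded by $(p,t)\in\NN\times\NN^j$, which has bounded support and contains an ample series. Put $V_p=\bigoplus_tV_{p,t}$.

A \emph{basis type divisor} of level $p$ is $(p\dim V_p)^{-1}\sum\mathrm{div}(h)$, where $h$ runs through a basis of each $V_{p,t}$. The maximum of $v(D)$ over these divisors is denoted by $S_p(V;v)$. It is attained by the bases compatible with $v$, and there is always a basis compatible with two given valuations. The limit $S(V;v)=\lim_pS_p(V;v)$ exists. For every $\varepsilon>0$ and all $p\gg0$,
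\begin{equation}\label{eq:uniform}
S_p(V;v)\leq(1+\varepsilon)S(V;v)\qquad\text{for all }v.
\end{equation}
Hence $\delta(V)=\inf_vA_W(v)/S(V;v)$ is the limit of the numbers $\delta_p(V)$ defined using $S_p$.

Each $\delta_p$ is a minimum of log canonical thresholds over a product of flag varieties. So it is lower semicontinuous in smooth families in which the $V_{p,t}$ form vector bundles (cf.\ \cite{BL}). In the families below, it follows that $\delta(V)$ is maximal at very general points.

We write $S(L;v)$ when $V$ is the complete series of a divisor $L$. If the $V_{p,t}$ are complete linear systems on a birational model, up to fixed parts, then $S(V;v)$ is the volume-weighted average of the expected vanishing orders of these systems. In that case $S(V;v)$ does not change if we pass to a sublattice of indices of finite index, or twist by a fixed line bundle.

If $G\subset W$ is a smooth prime divisor, the \emph{refinement} $V^G$ is the series on $G$ formed by the graded pieces of the $V_{p,t}$ for the filtration by $\ord_G$.

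\begin{theorem}[{Abban--Zhuang \cite[\S3]{AZ}}]\label{thm:AZ}
Let $\Delta$ be a $\QQ$-divisor with coefficients in $[0,1)$, not containing $G$, such that $\Delta+G$ has simple normal crossing support. Let $x\in G$, and let $a\geq0$ and $\lambda>0$ be rational numbers with $a+\lambda S(V;\ord_G)\leq1$. Assume that
\[
A_{G,\Delta|_G}(w)\geq\lambda S(V^G;w)
\]
for all $w$ over $G$ whose centre contains $x$. Then $A_{W,\Delta+aG}(v)\geq\lambda S(V;v)$ for all $v$ over $W$ whose centre contains $x$.
\end{theorem}

\subsection{Finite group actions}

The next lemma is a version of Zhuang's theorem on equivariant stability thresholds \cite[\S4]{Zh}. As our series are not anticanonical, we include a proof. It uses the convexity argument of Xu--Zhuang \cite{XZ21}.

\begin{lemma}\label{lem:equivariant}
Let $W$ be a smooth complete intersection with $\iota(W)>0$ and homogeneous coordinate ring $R$. Let $V$ be a series as above whose pieces consist of forms of positive degree, and assume that the class of its basis type divisors tends to $\ell H$. Let $\Gamma$ be a finite group of graded automorphisms of $R$ preserving each $V_{p,t}$, and let $0<\lambda\leq\iota(W)/\ell$.

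If $A_W(v)\geq\lambda S(V;v)$ for all $\Gamma$-invariant $v$, then this holds for all $v$.
\end{lemma}

\begin{proof}
The cone $C=\Spec R$ is klt. Its $\GG_{\mathrm m}$-invariant valuations centred at the vertex are given on forms by $v_c(h)=v(\mathrm{div}\,h)+c\deg h$, where $c>0$ and $v$ is a possibly trivial valuation over $W$. Define $S_p$ and $S$ on $C$ by the same averages as before. Then
\begin{equation}\label{eq:cone}
A_C(v_c)-\lambda S(v_c)=A_W(v)-\lambda S(V;v)+c\,(\iota(W)-\lambda\ell).
\end{equation}
Suppose that $v$ violates the inequality. Taking $c$ small and rescaling, we find $w=v_c$ with $A_C(w)=1<\lambda S(w)$. Choose $\varepsilon>0$ and $p$ such that $\lambda S_p(w)>1+\varepsilon$ and such that \eqref{eq:uniform} holds for all valuations of the form $v_c$.

The graded $\RR$-filtrations of $V_p$ form a product of Euclidean buildings, which is a complete CAT(0) space. We regard a filtration as a function $\chi$ on the spaces $V_{p,t}$. Its \emph{mean} is the average of its weights, divided by $p$. Let $\mathcal C$ be the set of filtrations $\chi$ such that:
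\begin{enumerate}[label=$\bullet$]
\item $\chi$ has mean $S_p(w)$, and its weights are at least the smallest weight of $w$ on $V_p$, which is positive;
\item $\chi\leq u$ for some real valuation $u$ centred at the vertex with $A_C(u)\leq1$.
\end{enumerate}
This set is non-empty and $\Gamma$-invariant.

We claim that $\mathcal C$ is closed under midpoints. Let $\chi_0\leq u_0$ and $\chi_1\leq u_1$ be in $\mathcal C$. Using the valuation ideals, put $\mathfrak c_j=\sum_i\mathfrak a_i(u_0)\cap\mathfrak a_{j-i}(u_1)$. By \cite[\S3]{XZ21},
\[
\lct(\mathfrak c_\bullet)\leq\lct(\mathfrak a_\bullet(u_0))+\lct(\mathfrak a_\bullet(u_1))\leq2.
\]
Let $u$ be a valuation computing $\lct(\mathfrak c_\bullet)$ \cite{JM}, normalised by $u(\mathfrak c_\bullet)=1/2$. Then $A_C(u)\leq1$ and $u\geq(u_0+u_1)/2$ on $R$. Working in a basis compatible with $\chi_0$ and $\chi_1$, we see that their midpoint lies in $\mathcal C$.

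So the closure of $\mathcal C$ is convex, and it contains a $\Gamma$-fixed point. Lower the weights of this fixed point slightly. We get a $\Gamma$-invariant filtration $\chi$ with positive rational weights and mean greater than $(1+\varepsilon)/\lambda$, such that $\chi\leq u$ for some $u$ as above. For $N$ sufficiently divisible, let $\mathfrak b$ be the sum of a high power of the irrelevant ideal and of the ideals
\[
\big(h\in V_{p,t}\ :\ \chi(h)\geq\mu\big)^{N/\mu},
\]
where $\mu$ runs through the weights of $\chi$. Then $u(\mathfrak b)\geq N$, so $\lct(\mathfrak b)\leq1/N$.

This threshold is computed by a $\Gamma\times\GG_{\mathrm m}$-invariant divisor. Indeed, take an equivariant log resolution on which distinct exceptional divisors in the same $\Gamma$-orbit are disjoint. After a small perturbation by a general invariant relatively ample exceptional divisor, the threshold is attained along a single orbit. By the Koll\'ar--Shokurov connectedness theorem, that orbit consists of one divisor.

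We obtain an invariant valuation $u'$ with $u'(\mathfrak b)=N$ and $A_C(u')\leq1$. Since $\chi\leq u'$, we have $\lambda S_p(u')>1+\varepsilon$. Hence $\lambda S(u')>A_C(u')$, which contradicts \eqref{eq:cone} and the hypothesis.
\end{proof}

\subsection{Complete intersections}

A smooth complete intersection of positive dimension which is neither linear nor a quadric has finitely many projective automorphisms in its linear span \cite[Theorem~3.1]{Ben}.

\begin{theorem}[{\cite[Theorem~1.3]{CDG}}]\label{thm:CDG}
A general Fano complete intersection is K-polystable. It is K-stable unless it is a projective space or a quadric.
\end{theorem}

We need a version with boundary. Regions of coefficients of this kind were studied by Zhou \cite{Zhou}.

\begin{proposition}\label{prop:pure}
Let $W$ be a complete intersection of dimension $m$ and let $B_1,\dots,B_q$ be hypersurface sections of degrees $d_i\geq2$, all very general. Let $\tau,a_1,\dots,a_q\geq0$ satisfy
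\[
a_i+\frac{\tau}{d_i}\leq1\quad\text{for all }i,\qquad(m+1)\tau+\sum a_id_i\leq\iota(W).
\]
Then $A_W(v)\geq(m+1)\tau S(H;v)+\sum a_iv(B_i)$ for all $v$.
\end{proposition}

\begin{proof}
We use induction on $m$ and then on $q$. There is nothing to prove if $m=0$. The conditions define a rational polytope and the conclusion is affine in $(\tau,a)$, so we may assume that $(\tau,a)$ is a vertex.

If $\tau=0$, we use that $(W,\sum B_i)$ is log canonical. If $a=0$ and $\tau>0$, we use Theorem~\ref{thm:CDG}. At any other vertex, $\tau>0$ and, say, $a_1+\tau/d_1=1$. Then
\[
0<m\tau+\sum_{i\geq2}a_id_i\leq\iota(W)-d_1=\iota(B_1).
\]
In particular $m\geq2$ and $B_1$ is irreducible. If the centre of $v$ misses $B_1$, we discard $B_1$. Otherwise, note that $S(H;\ord_{B_1})=1/((m+1)d_1)$ and that the refinement by $B_1$ has $S$-function $\frac m{m+1}S(H|_{B_1};\cdot)$. We conclude by Theorem~\ref{thm:AZ} and the statement for $B_1$.
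\end{proof}

\begin{lemma}\label{lem:linear}
Let $B_1,\dots,B_q\subset\PP^N$ be general hypersurfaces of degrees $d_i\geq2$, where $N,q\geq1$ and $(d_1,\dots,d_q)\neq(2)$. Then no linear valuation $v$ satisfies $v(B_i)/d_i=A_{\PP^N}(v)/(N+1)$ for all $i$.
\end{lemma}

\begin{proof}
The number $A_{\PP^N}(v)/(N+1)$ is the average weight of the coordinates. By the Hilbert--Mumford criterion, the equalities would imply that no sum of some of the $B_i$ is GIT stable. But a smooth hypersurface of degree at least $3$ is stable, and so is a transversal union of two smooth quadrics (see \cite[\S3]{CDG}; both facts are clear for $N=1$).
\end{proof}

\section{An inequality for complete intersections with a linear system}\label{sec:inequality}

Throughout this section $n,k,e$ are as in \S\ref{sec:setup}, and $r$ is any rational number such that $\rho=r-(k-1)e>0$. We attach a linear series to complete intersections of every dimension between $k-1$ and $n$, and bound its vanishing orders in Theorem~\ref{thm:inequality}.

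\subsection{Numerical invariants}

Consider the polytope
\[
\Pi=\big\{(\alpha,y)\in\RR_{\geq0}^k\times\RR_{\geq0}^{n+1-k}\ :\ e|\alpha|+|y|=r,\ \ |\alpha|\geq k-1\big\},
\]
where $|\cdot|$ is the sum of the coordinates. Its barycentre has the form $(\varphi,\dots,\varphi,\theta,\dots,\theta)$. The function $t=|\alpha|-(k-1)$ on $\Pi$ has density proportional to
\[
f(t)=(k-1+t)^{k-1}(\rho-et)^{n-k}.
\]
With $\sigma$ as in \eqref{eq:sigma}, we therefore have
\begin{equation}\label{eq:phi}
\varphi=\frac{k-1+\sigma}{k},\qquad\theta=\frac{\rho-e\sigma}{n+1-k}>0.
\end{equation}
In particular $\varphi-1$ and $\sigma-1$ have the same sign. For $k-1\leq m\leq n$ we set
\[
\ell_m=ke\varphi+(m+1-k)\theta,
\]
so that $\ell_n=r$.

\begin{lemma}\label{lem:numerical}
We have $\theta<e\varphi$, and hence $(m+1)\theta<\ell_m$. If $e\geq2$ and $r\leq n+1$, then $\sigma<1$.
\end{lemma}

\begin{proof}
The derivative of $(k-1+t)(\rho-et)f(t)$ is
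\[
\big(k(\rho-et)-e(n+1-k)(k-1+t)\big)f(t).
\]
Its integral over $[0,\rho/e]$ is negative, which gives $\theta<e\varphi$.

Write $\langle\cdot\rangle$ for the average with respect to $f$. Integrating the derivative of $t(\rho-et)f(t)$ and using Jensen's inequality, we get
\begin{align*}
e(n+1-k)\sigma&=\Big\langle(\rho-et)\Big(1+\frac{(k-1)t}{k-1+t}\Big)\Big\rangle\\
&\leq\big\langle(\rho-et)(1+t)\big\rangle\leq(\rho-e\sigma)(1+\sigma).
\end{align*}
Thus $e\sigma\leq\theta(1+\sigma)$. If $r\leq n+1$ then $\theta<1$, so $(e-1)\sigma<1$.
\end{proof}

\subsection{The linear series and its refinements}

Let $W$ be a smooth complete intersection of dimension $m$, where $k-1\leq m\leq n$, with homogeneous coordinate ring $R$. Let $g_1,\dots,g_k\in R$ be forms of degree $e$ which cut out a smooth subscheme $Z_W$ of codimension $k$; it is empty if $m=k-1$. Put $I=(g_1,\dots,g_k)$ and $G_i=\{g_i=0\}$. We define
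\[
V_{p,t}=\big(I^{p(k-1)}\big)_{pr-|t|}\subseteq R_{pr-|t|},\qquad t\in\NN^{n-m},
\]
where $p$ runs through the multiples of the denominator of $r$. We write $S_W(v)=S(V;v)$.

For $m\geq k$, these are the complete systems $|(p\rho-|t|)H+p(k-1)F|$ on the blow-up of $W$ along $Z_W$. For $m=n$ there is no index $t$, and
\begin{equation}\label{eq:top}
S_W(v)=S\big(rH-(k-1)E;v\big)+(k-1)v(E).
\end{equation}

\begin{lemma}\label{lem:refine}
The class of the basis type divisors of $V$ tends to $\ell_mH$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item\label{r:last} If $m=k-1$, then $S_W=\ell_mS(H;\cdot)$.
\item\label{r:B} Let $m\geq k$, and let $B$ be a smooth hypersurface section of degree $d$ which is transversal to $Z_W$. Then $S_W(\ord_B)=\theta/d$ and $S(V^B;\cdot)=S_B$.
\item\label{r:G} Let $m\geq k$. Assume that $\sum G_i$ has simple normal crossings and that $Z_W$ is irreducible. Then $S_W(\ord_{Z_W})=k\varphi$. If we refine $V$ successively by $G_1,\ G_1\cap G_2,\ \dots,\ Z_W$, the expected vanishing order at each step is $\varphi$, and the final series has $S$-function $(m+1-k)\theta\,S(H|_{Z_W};\cdot)$.
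\end{enumerate}
\end{lemma}

\begin{proof}
The space $V_p$ is the part of degree $pr$ of $I^{p(k-1)}R[z_1,\dots,z_{n-m}]$, where $\deg z_i=1$. Extend $g_1,\dots,g_k$ to a homogeneous system of parameters of $R$, which in case \ref{r:B} includes the equation of $B$. Since $R$ is Cohen--Macaulay, $R[z]$ is a finite free module over the polynomial ring in these parameters and the $z_i$.

So $V_p$ has a basis of products of a module generator and a monomial, subject only to the condition on the degree and to $|\alpha|\geq p(k-1)$, where $\alpha$ is the exponent of $g$. This basis is compatible with all the filtrations in the statement. Let $y$ record the degrees contributed by the other $n+1-k$ variables. As $p\to\infty$, the points $(\alpha,y)/p$ equidistribute in $\Pi$. This gives the limit class and all the expected vanishing orders.

In case \ref{r:last} the ring $R/I$ has finite length. Hence $V_{p,t}=R_{pr-|t|}$ as soon as $p\rho-|t|$ exceeds a constant.

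In case \ref{r:B} the pieces of $V^B$ are the parts of degree $pr-|t|-dj$ of $I^{p(k-1)}$ in the coordinate ring of $B$, for $j\in\NN$. This is the series of $B$, restricted to a sublattice of finite index.

In case \ref{r:G} the final pieces are complete linear systems on $Z_W$, and their mean degree tends to $\ell_m-ke\varphi$.
\end{proof}

\subsection{Two special cases}

The first lemma treats the threshold $1/\varphi$, at which the divisors $G_i$ give equality.

\begin{lemma}\label{lem:facet}
In the situation of Lemma~\ref{lem:refine}\ref{r:G}, let $B_i$ be hypersurface sections of degrees $d_i$ such that $\sum G_j+\sum B_i$ has simple normal crossings. Let $\Delta=\sum a_iB_i$ with $a_i\in[0,1)\cap\QQ$. Assume that
\begin{enumerate}[label=(\alph*)]
\item\label{h:a} $A_{Z_W,\Delta|_{Z_W}}(w)\geq(m+1-k)(\theta/\varphi)\,S(H;w)$ for all $w$ over $Z_W$;
\item\label{h:b} $\ell_m/\varphi+\sum a_id_i\leq\iota(W)+e-1$.
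\end{enumerate}
Then $A_{W,\Delta}(v)\geq S_W(v)/\varphi$ for all $v$.
\end{lemma}

\begin{proof}
If the centre of $v$ meets $Z_W$, this follows from \ref{h:a}, Lemma~\ref{lem:refine}\ref{r:G} and $k$ applications of Theorem~\ref{thm:AZ}.

For the other valuations we adapt the connectedness argument of \cite[\S3]{Zh}. Suppose that the centre of $v$ is disjoint from $Z_W$ and that $A_{W,\Delta}(v)<\lambda S_W(v)$ for some rational $\lambda<1/\varphi$. Let $D_p$ be a basis type divisor compatible with $v$ and with $\ord_{Z_W}$. For $p\gg0$ the pair $(W,\Delta+\lambda D_p)$ is not klt along the centre of $v$. By the first paragraph and \eqref{eq:uniform}, it is klt near $Z_W$.

Set $\varepsilon_p=k-\lambda\ord_{Z_W}D_p$, which tends to $k(1-\lambda\varphi)>0$. Let $M$ be the average of many general members of the linear system spanned by the $g_i$, and put
\[
\Theta=\Delta+\lambda D_p+\varepsilon_pM.
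\]
Then $\Theta$ has multiplicity $k$ along $Z_W$, and the term $\varepsilon_pM$ does not change the multiplier ideal away from $Z_W$. So $Z_W$ is a connected component of the non-klt locus of $(W,\Theta)$, and there is at least one other component.

As $p\to\infty$, the degree of $\Theta$ tends to
\[
\sum a_id_i+ke+\lambda(m+1-k)\theta<\sum a_id_i+\ell_m/\varphi.
\]
By \ref{h:b} and Nadel vanishing, $\rH^1(W,\mathcal J(\Theta)\otimes\cO_W(e-1))=0$. Hence every section of $\cO(e-1)$ on the subscheme defined by $\mathcal J(\Theta)$ extends to $W$. In particular, some form of degree $e-1$ vanishes on $Z_W$ but not on the other components. This is impossible, because the ideal $I$ of $Z_W$ is generated in degree $e$.
\end{proof}

The second lemma provides the base of our induction.

\begin{lemma}\label{lem:fourier}
Let $W=\PP^m$ with $k\leq m\leq n$, let $\zeta$ be a primitive $(m+1)$th root of unity, and let
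\[
g_i=\sum_{j=0}^m\zeta^{(i-1)j}x_j^e,\qquad i=1,\dots,k.
\]
Let $\Gamma$ be the group generated by $\mu_e^{m+1}$ and the cyclic permutation of the coordinates. Then $Z_W$ is smooth of codimension $k$, the ideal $I$ is $\Gamma$-invariant, and $A_W(v)\geq S_W(v)/\varphi$ for every $\Gamma$-invariant $v$.
\end{lemma}

\begin{proof}
Any $k$ columns of the matrix $(\zeta^{(i-1)j})$ are independent. So a point of $Z_W$ has more than $k$ non-zero coordinates, and the Jacobian matrix has rank $k$ there. Each $g_i$ is semi-invariant under $\Gamma$.

Consider the quotient $W\to W'=\PP^m$ given by $y_j=x_j^e$, and let $v'$ be the restriction of $v$. The coordinate hyperplanes are permuted transitively and have no common point, so $v$ is zero on each of them. Hence $A_W(v)=A_{W'}(v')$.

The $g_i$ are independent linear forms in the $y_j$; let $J\subset\CC[y]$ be the ideal that they generate. The filtration by $v$ respects the decomposition of $V_{p,t}$ into $\mu_e^{m+1}$-eigenspaces. Each eigenspace is a monomial of bounded degree times a graded piece of $J^{p(k-1)}$. Therefore $S_W(v)=S_{W'}(v')$, where the series on $W'$ is defined with $(1,r/e)$ in place of $(e,r)$.

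This substitution preserves $\varphi$ and replaces $\theta$ by $\theta/e$, which is less than $\varphi$. Since $Z_{W'}$ is a projective space, both hypotheses of Lemma~\ref{lem:facet} hold on $W'$ with $\Delta=0$.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{thm:inequality}
Let $W$ and $g_1,\dots,g_k$ be as above, and let $B_1,\dots,B_q$ be hypersurface sections of degrees $d_i\geq2$. Assume that they are all very general and that $k+q\leq m+1$. Let $\lambda,a_1,\dots,a_q\geq0$ satisfy
\begin{equation}\label{eq:polytope}
\lambda\varphi\leq1,\qquad a_i+\frac{\lambda\theta}{d_i}\leq1\quad\text{for all }i,\qquad\lambda\ell_m+\sum a_id_i\leq\iota(W).
\end{equation}
Then, for all $v$,
\[
A_W(v)\geq\lambda S_W(v)+\sum a_iv(B_i).
\]
\end{theorem}

\begin{proof}
We may assume that the equations of $W$ have degree at least $2$. We use induction on $m$, then on the number of equations of $W$, then on $q$. If $m=k-1$, then $q=0$ and we use Lemma~\ref{lem:refine}\ref{r:last} and Theorem~\ref{thm:CDG}.

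Let $m\geq k$. We may assume that $(\lambda,a)$ is a vertex of the rational polytope defined by the hypotheses. If $\lambda=0$, we use that $(W,\sum B_i)$ is log canonical. If $\lambda>0$, one of the following three cases occurs.

\smallskip
\emph{Case 1: $\lambda\varphi=1$.} The last condition in \eqref{eq:polytope} reads
\[
(m+1-k)\lambda\theta+\sum a_id_i\leq\iota(W)-ke=\iota(Z_W).
\]
Thus $\iota(Z_W)>0$. In particular $Z_W$ is irreducible, even when it has dimension $0$. Proposition~\ref{prop:pure} for $Z_W$, with $\tau=\lambda\theta$, gives hypothesis \ref{h:a} of Lemma~\ref{lem:facet}. Hypothesis \ref{h:b} holds by \eqref{eq:polytope}, so that lemma gives the result.

\smallskip
\emph{Case 2: $a_i+\lambda\theta/d_i=1$ for some $i$, say $i=1$.} If the centre of $v$ misses $B_1$, we discard $B_1$ and use induction on $q$. Otherwise, since $\ell_{m-1}=\ell_m-\theta$, we have
\[
\lambda\ell_{m-1}+\sum_{i\geq2}a_id_i\leq\iota(W)-d_1=\iota(B_1).
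\]
So the induction hypothesis applies to $B_1$ with the remaining $q-1$ divisors. We conclude by Lemma~\ref{lem:refine}\ref{r:B} and Theorem~\ref{thm:AZ}.

\smallskip
\emph{Case 3: $a=0$ and $\lambda\ell_m=\iota(W)$.} We must show that $\delta(V)\geq\lambda$. By semicontinuity (\S\ref{sec:series}), it suffices to do so for one choice of equations such that $W$ and $Z_W$ are smooth. If $W=\PP^m$, we apply Lemmas~\ref{lem:fourier} and~\ref{lem:equivariant}.

Otherwise, let $d\geq2$ be the degree of one of the equations of $W$. Take this equation to be $x_0^d=b$. Take $b$, the other equations and the $g_i$ to be very general forms not involving $x_0$. Then $W$ is a $\mu_d$-cover of a very general complete intersection $W'$ of dimension $m$ with one equation fewer. It is branched along $B=\{b=0\}$, and $\iota(W')=\iota(W)+d-1$.

Let $v$ be $\mu_d$-invariant, with restriction $v'$ to $W'$. The ramification formula and the decomposition of $V_{p,t}$ according to the powers of $x_0$ give
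\[
A_W(v)=A_{W'}(v')-\Big(1-\frac1d\Big)v'(B),\qquad S_W(v)=S_{W'}(v').
\]
By Lemma~\ref{lem:numerical}, $\lambda\theta<\iota(W)/(m+1)\leq1$. Hence $(\lambda,1-1/d)$ satisfies \eqref{eq:polytope} for $(W',B)$. As $k+1\leq m+1$, the induction hypothesis gives $A_W(v)\geq\lambda S_W(v)$. By Lemma~\ref{lem:equivariant}, this holds for all $v$.
\end{proof}

\section{K-stability of the blow-ups}\label{sec:stability}

We return to the setting of \S\ref{sec:setup}, so that $r=\iota(Y)\leq n+1$. The last assertion of Theorem~\ref{thm:main} is contained in Lemma~\ref{lem:numerical}.

The group $\Aut^0(X)$ acts on $Y$ by projective transformations which preserve $Z$. If $e\geq2$, then $Z$ spans $\PP^{n+s}$ and is neither linear nor a quadric. So $\Aut(X)$ is finite, unless $e=1$ and $Y$ is $\PP^n$ or a quadric. If $e=1$, Lemma~\ref{lem:numerical} gives
\begin{equation}\label{eq:e1}
r<(n+1)\varphi.
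\end{equation}
In particular $\sigma>1$ when $e=1$ and $Y=\PP^n$.

\subsection{K-semistability --- proof of Theorem~\ref{thm:main}(2, 3)}

The divisor $-K_X-tE=(\rho-et)H+(k-1+t)F$ is ample for $0\leq t<\rho/e$, and is not big for $t=\rho/e$. Its degree on $E$ is proportional to $f(t)$. Hence $S(-K_X;\ord_E)=\sigma$, and $\delta(X)\leq1/\sigma$ for every $X$.

Assume that $\sigma\geq1$ and that $X$ is very general. Then $\varphi\geq1$, and Theorem~\ref{thm:inequality} with $W=Y$, $q=0$ and $\lambda=1/\varphi$ gives $A_Y(v)\geq S_Y(v)/\varphi$. Also $A_Y(v)\geq k\,v(E)$, because $Z$ is smooth of codimension $k$. Combine these two inequalities with weights $\varphi/\sigma$ and $1-\varphi/\sigma$. By \eqref{eq:phi} we get
\[
A_Y(v)-(k-1)v(E)\geq\frac1\sigma\big(S_Y(v)-(k-1)v(E)\big).
\]
By \eqref{eq:top}, this says that $A_X(v)\geq S(-K_X;v)/\sigma$. So $\delta(X)=1/\sigma$, and by Theorem~\ref{thm:facts}\ref{f:open} the same holds for general $X$.

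Finally, suppose that $\sigma=1$ and that some $X$ is K-polystable. Then $\ord_E$ is induced by a non-trivial one-parameter subgroup, which fixes $E$ pointwise. So $\Aut(X)$ is infinite, $e=1$ and $Y$ is a quadric. But then $\Aut^0(X)$ is isogenous to $\mathrm{SO}_k\times\mathrm{SO}_{n+2-k}$, which acts on $E$ with finite kernel. This is a contradiction. \qed

\subsection{K-polystability --- proof of Theorem~\ref{thm:main}(1)}

Assume that $\sigma<1$, that is, $\varphi<1$. Choose very general forms $g_1,\dots,g_k$ of degree $e$ and $b_1,\dots,b_s$ of degrees $d_1,\dots,d_s$ on $\PP^n$. Let $X_1$ be the blow-up of $\PP^n$ along $Z_1=\{g_1=\dots=g_k=0\}$, with exceptional divisor $E_1$. We write $B_i$ both for $\{b_i=0\}$ and for its pullback to $X_1$.

Let $\Lambda\subset\RR^{s+1}$ be the affine hyperplane
\[
\lambda r+\sum a_id_i=n+1.
\]
For a rational point $(\lambda,a)\in\Lambda$ with $1\leq\lambda\leq1/\varphi$ and $0\leq a_i<1$, put
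\[
\Delta_{\lambda,a}=(\lambda-1)(k-1)E_1+\sum a_iB_i.
\]
The coefficient of $E_1$ is less than $1$, since $\varphi>(k-1)/k$. Also
\[
-(K_{X_1}+\Delta_{\lambda,a})=\lambda\big(rH-(k-1)E_1\big)
\]
is ample. So $(X_1,\Delta_{\lambda,a})$ is a log Fano pair, and by \eqref{eq:top} its $\beta$-invariant is
\[
\beta_{\lambda,a}(v)=A_{\PP^n}(v)-\lambda S_{\PP^n}(v)-\sum a_iv(B_i).
\]
We have $k\leq r\leq n+1-s$. Thus Theorem~\ref{thm:inequality} applies, and the right-hand side is non-negative on the polytope \eqref{eq:polytope}.

Consider the point $o=(1,\,1-1/d_1,\dots,1-1/d_s)\in\Lambda$. The complete intersection
\[
Y=\{x_{n+i}^{d_i}=b_i\ :\ i=1,\dots,s\}\subset\PP^{n+s}
\]
gives a member $X$ of our family. It is an abelian cover of $X_1$, and $K_X$ is the pullback of $K_{X_1}+\Delta_o$.

We call \emph{the quadric case} the one in which $e=1$ and $(d_1,\dots,d_s)=(2)$. In that case all members of the family are isomorphic, and $\mathrm O_k\times\mathrm O_{n+1-k}$ acts on $(X_1,\Delta_o)$. In all other cases $\Aut(X)$ is finite. By Theorem~\ref{thm:facts}, it is therefore enough to prove:

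\begin{proposition}\label{prop:strict}
We have $\beta_o(v)>0$ for every $v$, assumed to be invariant under $\mathrm O_k\times\mathrm O_{n+1-k}$ in the quadric case.
\end{proposition}

\begin{proof}
Since $\varphi<1$ and $\theta<1$, a neighbourhood of $o$ in $\Lambda$ lies in the polytope \eqref{eq:polytope}. Suppose that $\beta_o(v)=0$. Then the affine function $(\lambda,a)\mapsto\beta_{\lambda,a}(v)$ vanishes on all of $\Lambda$. In particular
\begin{equation}\label{eq:equality}
\frac{v(B_i)}{d_i}=\frac{A_{\PP^n}(v)}{n+1}>0\qquad\text{for all }i.
\end{equation}

Move from $o$ along the segment in $\Lambda$ that ends at $((n+1)/r,0)$. Stop when $\lambda\varphi=1$, or at the end of the segment if this does not happen. From now on $(\lambda,a)$ is the point reached. We have $\beta_{\lambda,a}(v)=0$. Moreover $\lambda\theta\leq(n+1)\theta/r<1$, so that
\begin{equation}\label{eq:interior}
a_i+\lambda\theta/d_i<1\qquad\text{for all }i.
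\end{equation}
Put $n'=n-k\geq1$ and $\tau=\lambda\theta$. If $\lambda\varphi=1$, the equation of $\Lambda$ becomes
\begin{equation}\label{eq:onZ}
(n'+1)\tau+\sum a_id_i=\iota(Z_1).
\end{equation}
We distinguish three cases.

\smallskip
\emph{Case 1: $\lambda\varphi<1$.} Then $a=0$ and $\lambda=(n+1)/r$, so $e\geq2$ by \eqref{eq:e1}. Specialise the $g_i$ to the forms of Lemma~\ref{lem:fourier}. For this special pair, every $\Gamma$-invariant valuation $w$ satisfies
\[
\beta_{\lambda,0}(w)\geq(1-\lambda\varphi)A_{\PP^n}(w)>0.
\]
So the special pair is K-polystable. Its automorphism group is finite, so it is K-stable. By openness our very general pair is K-stable too, which contradicts $\beta_{\lambda,0}(v)=0$.

\smallskip
\emph{Case 2: $\lambda\varphi=1$ and $e\geq2$.} Here $\lambda>1$, so $s\geq1$. By \eqref{eq:onZ} and Theorem~\ref{thm:CDG}, $Z_1$ is a K-stable Fano manifold. Put $\eta=1-1/\delta(Z_1)>0$. Since $B_1|_{Z_1}$ is smooth, every $w$ over $Z_1$ satisfies
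\begin{equation}\label{eq:margin}
A_{Z_1}(w)\geq\iota(Z_1)S(H;w)+\eta\,w(B_1).
\end{equation}
For small rational $\varepsilon>0$, write
\[
(\tau,a)=(1-\varepsilon)(\tau',a')+\varepsilon\Big(\frac{\iota(Z_1)}{n'+1},0\Big).
\]
By \eqref{eq:interior} and \eqref{eq:onZ}, the point $(\tau',a')$ satisfies the hypotheses of Proposition~\ref{prop:pure} on $Z_1$. Combining that proposition with \eqref{eq:margin}, we see that hypothesis \ref{h:a} of Lemma~\ref{lem:facet} holds with $a_1$ replaced by $a_1+\eta'$, for any small rational $\eta'>0$. Hypothesis \ref{h:b} reads $n+1+\eta'd_1\leq n+e$, and it holds because $e\geq2$. The lemma gives
\[
\beta_{\lambda,a}(v)\geq\eta'\,v(B_1),
\]
which is positive by \eqref{eq:equality}. This is a contradiction.

\smallskip
\emph{Case 3: $\lambda\varphi=1$ and $e=1$.} By \eqref{eq:e1}, we have $s\geq1$ and $a_i>0$ for all $i$. We will show that $v$ is linear, by degenerating the K-semistable pair $P=(X_1,\Delta_{\lambda,a})$ to a K-polystable pair with a torus action.

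Choose coordinates $u_1,\dots,u_k,x_0,\dots,x_{n'}$ on $\PP^n$ with $u_j=g_j$, so that $Z_1=\PP^{n'}$. In the quadric case we arrange that $b_1$ is the sum of a quadratic form in $u$ and one in $x$, and we put $G_0=\mathrm O_{n'+1}$. Otherwise $G_0$ is the trivial group.

We first consider the log Fano pair $(\PP^{n'},\sum a_iB_i|_{Z_1})$. By \eqref{eq:onZ}, its $\beta$-invariant is
\[
\beta'(w)=A_{\PP^{n'}}(w)-(n'+1)\tau S(H;w)-\sum a_iw(B_i).
\]
We claim that $\beta'(w)>0$ for every $G_0$-invariant $w$. By \eqref{eq:interior} and Proposition~\ref{prop:pure}, the right-hand side stays non-negative when $(\tau,a)$ moves slightly in the hyperplane \eqref{eq:onZ}. So $\beta'(w)=0$ would give
\[
S(H;w)=\frac{w(B_i)}{d_i}=\frac{A_{\PP^{n'}}(w)}{n'+1}\qquad\text{for all }i.
\]
As $\PP^{n'}$ is K-polystable, $w$ would be linear. This contradicts Lemma~\ref{lem:linear} or, in the quadric case, the irreducibility of the standard representation of $G_0$. The claim follows.

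Let $P_0$ be the pair obtained from $P$ by replacing each $B_i$ by the cone $B_i^0=\{b_i(0,x)=0\}$. It is klt, because the cone over a log Fano pair is klt. Scaling the variables $u$ gives a special degeneration of $P$ to $P_0$. The group $\GG_{\mathrm m}^k\times G_0$ acts on $P_0$, with the torus acting on $u$.

An invariant valuation $v_0$ is determined by a vector $\xi\in\RR^k$ and by a $G_0$-invariant, possibly trivial, valuation $w$ over $\PP^{n'}$. Its value on a form $\sum h_\alpha(x)u^\alpha$ of degree $l$ is
\[
\min_\alpha\big(w(h_\alpha)+\langle\xi,\alpha\rangle\big)-l\mu,\qquad\text{where }\mu=\min(0,\xi_1,\dots,\xi_k).
\]
Therefore
\begin{align*}
A_{\PP^n}(v_0)&=A_{\PP^{n'}}(w)+\textstyle\sum\xi_j-(n+1)\mu,\\
S_{\PP^n}(v_0)&=(n'+1)\theta\,S(H;w)+\varphi\textstyle\sum\xi_j-r\mu,\\
v_0(B_i^0)&=w(B_i)-d_i\mu.
\end{align*}
Since $\lambda\varphi=1$ and $(\lambda,a)\in\Lambda$, the $\beta$-invariant of $v_0$ for $P_0$ equals $\beta'(w)$. It is positive unless $w$ is trivial, and in that case $v_0$ is induced by the torus. So $P_0$ is K-polystable by Theorem~\ref{thm:facts}\ref{f:val}.

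By Theorem~\ref{thm:facts}\ref{f:deg}, our valuation $v$ induces a special degeneration $P'$ of $P$, which in turn degenerates to $P_0$. The variety underlying $P_0$ is the toric Fano manifold $X_1$, which is rigid \cite{BB}. So the variety underlying $P'$ is also $X_1$. Hence the test configuration of $X_1$ defined by $v$ is a product, and $v$ is induced by a one-parameter subgroup of $\Aut^0(X_1)\subset\mathrm{PGL}_{n+1}$. That is, $v$ is linear.

Outside the quadric case, \eqref{eq:equality} now contradicts Lemma~\ref{lem:linear}. In the quadric case the centre of $v$ on $\PP^n$ is an invariant linear subspace, so it is $\{u=0\}$ or $\{x=0\}$. Neither is contained in $B_1$, which again contradicts \eqref{eq:equality}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Pencils --- proof of Theorem~\ref{thm:pencils} and Corollary~\ref{cor:pell}}

Let $X$ be as in Theorem~\ref{thm:pencils}. Since $a>0$, the degrees of its equations in the variables of $\PP^1$ add up to at most $1$.

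If they add up to $0$, then $X$ is the product of $\PP^1$ and a general Fano complete intersection. It is K\"ahler--Einstein by Theorem~\ref{thm:CDG}.

Otherwise exactly one equation involves $\PP^1$, and it has bidegree $(1,e)$ with $e\geq1$. Then $X$ is as in \S\ref{sec:setup} with $k=2$. If $e\geq2$, it is K-stable. If $e=1$, then $\sigma-1$ has the sign of
\[
\int_0^\rho(t^2-1)(\rho-t)^{n-2}\,dt=\frac{\rho^{n-1}}{n-1}\Big(\frac{2\rho^2}{n(n+1)}-1\Big).
\]
Theorem~\ref{thm:pencils} now follows from Theorem~\ref{thm:main}.

The equality $2\rho^2=n(n+1)$ is the Pell equation $(2n+1)^2-8\rho^2=1$. Its solutions with $n\geq3$ form the infinite sequence $(n,\rho)=(8,6),(49,35),(288,204),\dots$. For each of them, take $Y$ to be a hypersurface of degree $d=n+1-\rho\geq3$. Then $\sigma=1$ and $\Aut(X)$ is finite, which proves Corollary~\ref{cor:pell}. \qed

\end{document}
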